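\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\torus}{\mathbb{T}^d_L}
\newcommand{\pc}{p_{\mathrm{c}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\indicator}{\mathbf{1}}

\title{A short proof of critical speeding-up\\ in dynamical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

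\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the results of El\c{c}i and Garoni on critical
speeding-up of the cluster size in dynamical percolation. On any finite
transitive graph, we show that the level-$k$ Fourier weight of the cluster size
is at most $2k$ times its squared mean. The proof uses only the inequalities of
Bessel and Cauchy--Schwarz. On high-dimensional tori this removes the need for
one-arm and two-point estimates, and improves the bound on the critical
autocorrelation time from $O(L^{d-1/13})$ to $O(L^{5d/6})$. On binary trees, the
exact asymptotics follow from a linear recursion.
\end{abstract}

\section{Introduction}
Monte Carlo dynamics usually become slower near a phase transition, but an
individual observable can do the opposite, and decorrelate in a vanishing
fraction of a sweep. Deng, Garoni and Sokal~\cite{DGS} found such
\emph{critical speeding-up} in simulations of the random-cluster model. For
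percolation the effect is a form of noise sensitivity~\cite{BKS}, and so can be
studied by Fourier analysis on the hypercube.

El\c{c}i and Garoni~\cite{EG} took this approach to prove critical speeding-up
for the size of the cluster of a fixed vertex, on binary trees and on
high-dimensional tori. On trees they computed every Fourier coefficient. On tori
they applied an approximate form of the revealment theorem of Schramm and
Steif~\cite{SS} to a two-stage exploration, started from the boundary of a box of
random radius. The analysis of this exploration requires the one-arm exponent of
Kozma and Nachmias~\cite{KN}, the torus two-point estimate of Hutchcroft, Michta
and Slade~\cite{HMS}, and a bound on the error incurred when the exploration
fails to determine the cluster.

Our purpose is to show that these ingredients can be dispensed with. They arise
because exploring the cluster of the origin $o$ always reveals the edges at $o$.
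However, the cluster size is the sum over $v$ of the indicators of
$v\leftrightarrow o$, and each indicator is determined by the cluster of its own
vertex $v$. We therefore condition on a different cluster in each term. By the
symmetry of connectivity, the expected number of $v$ whose cluster touches a
given edge is at most twice the mean cluster size, wherever that edge lies. This
bounds the Fourier weights with no geometric input. What remains is to compare the
mean and variance of the cluster size in static percolation, and for this we
quote two published estimates, both of which are also used in~\cite{EG}.

The Fourier step in our argument, lemma~\ref{lem:subcubes}, is the central step
of~\cite[section 2]{SS}, and we reprove it here. Exploring from other vertices in
order to study the cluster of $o$ is closely related to Hutchcroft's ghost-field
algorithm~\cite{Hutchcroft}, and summing over the explorations of all vertices is
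in the spirit of Aizenman, Kesten and Newman~\cite{AKN}. Revealment was applied to
component sizes of the critical random graph by Roberts and
\c{S}eng\"ul~\cite{RS}. We are not aware of an earlier occurrence of our main
inequality, theorem~\ref{thm:mean-variance}.

\subsection{Outline}
Section~\ref{sec:definitions} defines the dynamics and states the results.
Section~\ref{sec:spectral} expresses autocorrelations in terms of Fourier weights,
states our bound on these weights, and derives its consequences. Trees are treated
in section~\ref{sec:trees}, and tori in section~\ref{sec:tori}. The bound itself
is proved in section~\ref{sec:proof}.

\subsection{Notation}
We write $u\leftrightarrow v$ when an open path joins the vertices $u$ and $v$. The
cluster $C_v$ is the component of $v$ in the graph of open edges. We regard it as a
subgraph, and $|C_v|$ is its number of vertices. The symbols $O$, $o$, $\Omega$,
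$\omega$ and $\Theta$ have their usual meanings, with implied constants depending
only on $p$ and $d$.

\section{Definitions and results}
\label{sec:definitions}
\subsection{Dynamical percolation and autocorrelations}
Let $(V,B)$ be a finite simple graph and let $p\in(0,1)$. Throughout,
$X\in\{0,1\}^B$ has independent Bernoulli$(p)$ coordinates, and the edge $e$ is
open if $X_e=1$. For $f:\{0,1\}^B\to\RR$ we abbreviate $f(X)$ to $f$ inside
probabilities and expectations.

\emph{Discrete-time dynamical percolation} is the stationary Markov chain
$(Z_s)_{s\ge0}$ with $Z_0=X$ in which each step replaces the state of a uniformly
chosen edge by an independent Bernoulli$(p)$ variable. The \emph{autocorrelation
function} and \emph{autocorrelation time} of a non-constant $f$ are
\begin{equation}
\rho_{p,f}(s):=\frac{\cov(f(Z_0),f(Z_s))}{\var(f)}\;,\qquad
\tau_{p,f}:=\frac12\sum_{s\in\ZZ}\rho_{p,f}(|s|)\;.
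\end{equation}
Following~\cite{EG}, we speak of \emph{speeding up} along a sequence of graphs and
functions when $\tau_{p,f}=o(|B|)$.

\subsection{Results}
The first statement is~\cite[proposition 2.2]{EG}.
\begin{proposition}
\label{prop:trees}
Let $(V_n,B_n)$ be the rooted tree whose leaves all have depth $n$ and whose other
vertices have two children each, and let $f_n$ be the size of the cluster of the
root. Fix $p\in(0,1)$, let $s_n$ be positive integers, and let $n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $p\ne1/2$, then $\rho_{p,f_n}(s_n)$ tends to $1$ when $s_n=o(|B_n|)$, and
to $0$ when $s_n=\omega(|B_n|)$.
\item If $p=1/2$, then $\rho_{p,f_n}(s_n)$ tends to $1$ when $s_n=o(|B_n|/n)$, and
to $0$ when $s_n=\omega(|B_n|/n)$.
\item The autocorrelation time satisfies
\[
\frac{\tau_{p,f_n}}{|B_n|}\sim
\begin{cases}
\dfrac{1-2p}{2p(1-p)}\log\dfrac{1-2p^2}{1-2p}, & p<1/2,\\[3mm]
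\dfrac{6\log n}{n}, & p=1/2,\\[3mm]
\dfrac{2p-1}{1-p}\log\dfrac{p}{2p-1}, & p>1/2.
\end{cases}
\]
\end{enumerate}
\end{proposition}

For $d\ge2$ and $L\ge3$, let $\torus$ be the nearest-neighbour graph on
$(\ZZ/L\ZZ)^d$, and let $f_{d,L}$ be the size of the cluster of its origin. Let
$\pc=\pc(d)$ be the critical probability for bond percolation on $\ZZ^d$.
\begin{proposition}
\label{prop:tori}
Fix $d$ and $p$, and let $L\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $d\ge2$ and $0<p<\pc$, then $\tau_{p,f_{d,L}}=\Theta(L^d)$, and
$\rho_{p,f_{d,L}}(\ceil{t_LL^d})=\Theta(1)$ for every positive sequence
$t_L=o(1)$.
\item If $d$ is sufficiently large and $p=\pc$, then, uniformly in $t>0$,
\[
\tau_{p,f_{d,L}}=O(L^{d-d/6})\;,\qquad
\rho_{p,f_{d,L}}(\ceil{tL^d})=O(L^{-d/3}\,t^{-2})\;.
\]
In particular, $\rho_{p,f_{d,L}}(\ceil{t_LL^d})=o(1)$ when $t_L=\omega(L^{-d/6})$.
\end{enumerate}
\end{proposition}
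This contains~\cite[proposition 2.3]{EG}, which has $1/13$ in place of $d/6$. We do
not claim that $d/6$ is optimal. The noise-sensitivity threshold of the critical
random graph~\cite{LP} suggests that the true exponent is $d/3$.

The method also gives a bound in every dimension, in terms of percolation on
$\ZZ^d$ alone. It is not needed for the two results above. Write $\theta_p(m)$ for
the probability that $|C_0|\ge m$ in bond percolation on $\ZZ^d$.
\begin{proposition}
\label{prop:all d}
Fix $d\ge2$, and set $\zeta_L:=\theta_{\pc}(\ceil{L/(8d)})$. Then, uniformly in
$t>0$,
\[
\tau_{\pc,f_{d,L}}=O\bigl(L^d\sqrt{\zeta_L}\bigr)\;,\qquad
\rho_{\pc,f_{d,L}}(\ceil{tL^d})=O(\zeta_L\,t^{-2})\;.
\]
\end{proposition}
For $d\ge11$ one has $\theta_{\pc}(m)=O(m^{-1/2})$~\cite[corollary 1.3]{FH}.
Proposition~\ref{prop:all d} then gives the exponent $1/4$, and so recovers the
critical bounds of~\cite{EG} without quoting any result about tori. More generally,
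it shows that speeding up occurs at $\pc$ whenever $\ZZ^d$ has no infinite critical
cluster. This is classical for $d=2$~\cite{Grimmett}. For all $d\ge3$ it is the
subject of recent unpublished work, including~\cite{Leder,WY}, and the
preprint~\cite[corollary 1]{Feng} gives polynomial decay of $\theta_{\pc}(m)$. None
of our proofs relies on these recent works.

\section{Spectral representations}
\label{sec:spectral}
\subsection{Autocorrelations}
The functions
\begin{equation}
\Psi_A(x):=\prod_{e\in A}\frac{x_e-p}{\sqrt{p(1-p)}}\;,\qquad A\subseteq B,
\end{equation}
form an orthonormal basis for the inner product $\EE(fg)$. Write
$\hat f(A):=\EE(f\Psi_A)$. As in~\cite{EG}, we associate to a non-constant $f$ a
random variable $\sW=\sW_{p,f}$ in $\{1,\dots,|B|\}$ with
\begin{equation}
\PP(\sW=k)=\frac{1}{\var(f)}\sum_{|A|=k}\hat f(A)^2\;.
\end{equation}
For $z\in[0,1]$, let $X^z$ be obtained from $X$ by keeping the state of each edge
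with probability $z$ and resampling it otherwise, independently over edges. The
following facts are standard.
\begin{lemma}
\label{lem:spectral}
For non-constant $f$, integer $s\ge0$ and $z\in[0,1]$,
\begin{gather}
1-\frac{s\,\EE(\sW)}{|B|}\;\le\;\rho_{p,f}(s)
=\EE\left[\Bigl(1-\frac{\sW}{|B|}\Bigr)^{s}\right]
\;\le\;\EE\bigl(\e^{-s\sW/|B|}\bigr)\;,\label{eq:rho}\\
\tau_{p,f}+\tfrac12=|B|\,\EE(\sW^{-1})\;,\label{eq:tau}\\
\cov(f(X),f(X^z))=\var(f)\,\EE(z^{\sW})\;.\label{eq:noise}
\end{gather}
\end{lemma}
\begin{proof}
Averaging $\Psi_A$ over the state of an edge $e$ gives $0$ if $e\in A$, and $\Psi_A$
otherwise. Hence $\EE[\Psi_A(Z_s)\mid Z_0]=(1-|A|/|B|)^s\,\Psi_A(Z_0)$ and
$\EE[\Psi_A(X^z)\mid X]=z^{|A|}\,\Psi_A(X)$. Expanding $f$ in the basis gives the
equalities in~\eqref{eq:rho} and~\eqref{eq:noise}, and summing the former over $s$
gives~\eqref{eq:tau}. The inequalities follow from $1-sy\le(1-y)^s\le\e^{-sy}$ for
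$y\in[0,1]$.
\end{proof}

\subsection{Cluster sizes on transitive graphs}
Let $(V,B)$ now be vertex-transitive, of degree $\Delta\ge1$. Fix $o\in V$, and set
\begin{equation}
\label{eq:kappa}
f:=|C_o|\;,\qquad \chi:=\EE(f)\;,\qquad \kappa:=\frac{\chi^2}{\var(f)}\;,\qquad
c:=\frac{p^2(1-p)^\Delta}{4}\;.
\end{equation}
The next theorem, proved in section~\ref{sec:proof}, shows that the static ratio
$\kappa$ controls the low Fourier levels of $f$ from both sides.
\begin{theorem}[Mean-variance theorem]
\label{thm:mean-variance}
For every $p\in(0,1)$:
\begin{enumerate}[label=(\roman*)]
\item $\PP(\sW=k)\le2k\kappa$ for all $k\ge1$;
\item $\PP(\sW\le\Delta)\ge c\kappa$.
\end{enumerate}
\end{theorem}
In terms of autocorrelations, this reads as follows.
\begin{proposition}
\label{prop:transitive}
For every $p\in(0,1)$ and every integer $s\ge1$,
\[
c\kappa\Bigl(1-\frac{\Delta}{|B|}\Bigr)^{s}\le\rho_{p,f}(s)
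\le2\kappa\Bigl(\frac{|B|}{s}\Bigr)^{2}\;,\qquad
\frac{c\kappa}{\Delta}\le\frac{\tau_{p,f}+1/2}{|B|}\le\sqrt{8\kappa}\;.
\]
\end{proposition}
\begin{proof}
For the lower bounds, restrict the expectations defining $\rho_{p,f}(s)$ and
$\tau_{p,f}$ in~\eqref{eq:rho} and~\eqref{eq:tau} to the event $\sW\le\Delta$. For
the upper bounds, theorem~\ref{thm:mean-variance} gives, for $t>0$,
\[
\EE(\e^{-t\sW})\le2\kappa\sum_{k\ge1}k\,\e^{-tk}
=\frac{2\kappa}{4\sinh^2(t/2)}\le\frac{2\kappa}{t^2}\;.
\]
Taking $t=s/|B|$ bounds $\rho_{p,f}(s)$, while
\[
\EE(\sW^{-1})=\int_0^\infty\EE(\e^{-t\sW})\,\dd t
\le\int_0^\infty\min(1,2\kappa t^{-2})\,\dd t=\sqrt{8\kappa}\;.\qedhere
\]
\end{proof}
Thus, for fixed $p$ and growing transitive graphs of bounded degree, the cluster size
speeds up if and only if its mean is of smaller order than its standard deviation.

\section{Binary trees}
\label{sec:trees}
On trees we obtain the generating function of $\sW_n:=\sW_{p,f_n}$ directly, by the
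usual decomposition at the root. Let $m_n:=\EE(f_n)=\sum_{i=0}^n(2p)^i$, and let
$(a_{n,j})_{0\le j<n}$ be the probability vector proportional to
$(2p)^j\,m_{n-1-j}^2$.
\begin{lemma}
\label{lem:tree}
For $n\ge1$ and $z\in[0,1]$,
\[
\EE(z^{\sW_n})=z\sum_{j=0}^{n-1}a_{n,j}\,\bigl(p+(1-p)z\bigr)^j\;.
\]
\end{lemma}
\begin{proof}
Let $\gamma_n(z):=\cov(f_n(X),f_n(X^z))$ and $u:=p+(1-p)z$. An edge is open in both
$X$ and $X^z$ with probability $pu$. We have $f_n=1+X_{e_1}F_1+X_{e_2}F_2$, where
$e_1,e_2$ are the edges at the root, and $F_1,F_2$ are the copies of $f_{n-1}$ on the
subtrees below them. These four variables depend on disjoint sets of edges, so
\begin{align*}
\gamma_n(z)&=2\left[pu\,\bigl(\gamma_{n-1}(z)+m_{n-1}^2\bigr)-p^2m_{n-1}^2\right]\\
&=2pu\,\gamma_{n-1}(z)+2p(1-p)\,z\,m_{n-1}^2\;.
\end{align*}
As $\gamma_0=0$, iteration gives
$\gamma_n(z)=2p(1-p)\,z\sum_{j=0}^{n-1}(2pu)^j\,m_{n-1-j}^2$. Finally,
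$\EE(z^{\sW_n})=\gamma_n(z)/\gamma_n(1)$ by~\eqref{eq:noise}.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:trees}]
Differentiating the identity of lemma~\ref{lem:tree} at $z=1$, and integrating it
against $\dd z/z$ over $(0,1)$, give respectively
\begin{equation}
\label{eq:tree moments}
\EE(\sW_n)=1+(1-p)\sum_{j=0}^{n-1}j\,a_{n,j}\;,\qquad
\EE(\sW_n^{-1})=\frac{1}{1-p}\sum_{j=0}^{n-1}a_{n,j}\,\frac{1-p^{j+1}}{j+1}\;.
\end{equation}
By~\eqref{eq:tau} we have $\tau_{p,f_n}/|B_n|=\EE(\sW_n^{-1})+O(2^{-n})$, so for
part~(iii) it suffices to estimate $\EE(\sW_n^{-1})$.

Suppose $p\ne1/2$, and let $r:=\min\{2p,1/(2p)\}<1$. Summing the geometric series
$m_{n-1-j}$ shows that, on either side of $1/2$, the vector $(a_{n,j})$ is
proportional to $r^j(1-r^{n-j})^2$. The sum of these weights is at least $(1-r)^2$,
and tends to $1/(1-r)$ by dominated convergence. Therefore
\[
a_{n,j}\le\frac{r^j}{(1-r)^2}\;,\qquad \lim_{n\to\infty}a_{n,j}=(1-r)\,r^j\;.
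\]
In particular $\EE(\sW_n)=O(1)$. Since also $\sW_n\ge1$, part~(i) follows
from~\eqref{eq:rho}. Dominated convergence in~\eqref{eq:tree moments} gives
\[
\lim_{n\to\infty}\EE(\sW_n^{-1})
=\frac{1-r}{r(1-p)}\sum_{i\ge1}\frac{r^i-(rp)^i}{i}
=\frac{1-r}{r(1-p)}\log\frac{1-rp}{1-r}\;.
\]
Substituting $r=2p$ and $r=1/(2p)$ yields the two off-critical cases of part~(iii).

Now suppose $p=1/2$. Then $a_{n,j}=(n-j)^2/\sum_{i=1}^ni^2\le3/n$, so
lemma~\ref{lem:tree} gives, for $t>0$,
\[
\EE(\e^{-t\sW_n})\le\frac{3\,\e^{-t}}{n}\sum_{j\ge0}\Bigl(\frac{1+\e^{-t}}{2}\Bigr)^j
=\frac{6}{n(\e^t-1)}\le\frac{6}{nt}\;.
\]
Since $\EE(\sW_n)\le n$ by~\eqref{eq:tree moments}, part~(ii) follows
from~\eqref{eq:rho}. Lastly,
\[
\EE(\sW_n^{-1})\sim\frac{6}{n^3}\sum_{j=0}^{n-1}\frac{(n-j)^2(1-2^{-j-1})}{j+1}
\sim\frac{6\log n}{n}\;,
\]
because each numerator differs from $n^2$ by at most $2nj+2^{-j-1}n^2$, so that the
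sum equals $n^2\log n+O(n^2)$.
\end{proof}

\section{High-dimensional tori}
\label{sec:tori}
We apply proposition~\ref{prop:transitive} to $\torus$, for which $\Delta=2d$,
$|B|=dL^d$ and $f=f_{d,L}$. The only task is to estimate $\kappa$. Note first that
\begin{equation}
\label{eq:local}
\PP(f\ge m)=\theta_p(m)\qquad\text{for integers }1\le m\le L/2\;.
\end{equation}
Indeed, $|C_0|\ge m$ if and only if the origin lies in an open tree with $m$ vertices.
Any such tree lies in the box $\{-(m-1),\dots,m-1\}^d$, which induces the same graph
in $\torus$ as in $\ZZ^d$.

\begin{proof}[Proof of proposition~\ref{prop:tori}]
If $p<\pc$, then $\theta_p(m)=O(\e^{-\lambda m})$ for some
$\lambda>0$~\cite[theorem 6.75]{Grimmett}. Since $f\le L^d$, equation~\eqref{eq:local}
gives
\[
\EE(f^2)\le\sum_{m\ge1}m^2\,\theta_p(m)+L^{2d}\,\theta_p(\lfloor L/2\rfloor)=O(1)\;.
\]
As $\chi\ge1$, it follows that $\kappa=\Omega(1)$. Part~(i) now follows from the lower
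bounds in proposition~\ref{prop:transitive}, together with the bounds
$\rho_{p,f}\le1$ and $\tau_{p,f}\le|B|$ implied by lemma~\ref{lem:spectral}.

If $p=\pc$ and $d$ is sufficiently large, then by~\cite[corollary 2.2]{HH} there are
constants $b_1,b_2,b_3>0$ such that, for all large $L$,
\[
\chi\le b_1L^{d/3}\qquad\text{and}\qquad
\PP(f\ge m)\ge b_2\,m^{-1/2}\quad\text{for }1\le m\le b_3L^{2d/3}\;.
\]
Taking $m=\lfloor b_3L^{2d/3}\rfloor$ gives
$\var(f)\ge b_2\,m^{3/2}-\chi^2=\Omega(L^d)$. Hence $\kappa=O(L^{-d/3})$, and
part~(ii) follows from the upper bounds in proposition~\ref{prop:transitive}.
\end{proof}

The supplementary bound for general $d$ comes from a different estimate of $\kappa$.
\begin{proof}[Proof of proposition~\ref{prop:all d}]
Let $\Lambda_r:=\{-r,\dots,r\}^d$. For every $r\ge0$, critical percolation on $\ZZ^d$
satisfies
\[
\pc\sum_{uv\,:\,u\in\Lambda_r,\ v\notin\Lambda_r}
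\PP(0\leftrightarrow u\text{ within }\Lambda_r)\ge1\;,
\]
where the sum is over edges of $\ZZ^d$; see~\cite[theorem 1.1 and remark 3]{DT}. So
the expected number of vertices $u$ with $\|u\|_\infty=r$ that are joined to $0$
within $\Lambda_r$ is at least $1/(2d)$. For $0\le r<L/2$ the boxes $\Lambda_r$ are
nested subgraphs of $\torus$, and summing over these $r$ gives $\chi\ge L/(4d)$.

Let $m:=\ceil{L/(8d)}$. Then $m\le L/2$, and $f<m$ implies $f\le\chi/2$. By the
Cauchy--Schwarz inequality and~\eqref{eq:local},
\[
\chi/2\le\EE[f\,\indicator(f\ge m)]\le\sqrt{\EE(f^2)\,\zeta_L}\;.
\]
Thus $\kappa/(1+\kappa)=\chi^2/\EE(f^2)\le4\zeta_L$. Since $\kappa\le1/c$ by
theorem~\ref{thm:mean-variance}(ii), we get $\kappa=O(\zeta_L)$, and
proposition~\ref{prop:transitive} completes the proof.
\end{proof}

\section{Proof of the mean-variance theorem}
\label{sec:proof}
A \emph{subcube} of $\{0,1\}^B$ is obtained by prescribing the states of some of the
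edges and leaving the others free. The following lemma and its proof are, up to
formulation, due to Schramm and Steif~\cite[section 2]{SS}.
\begin{lemma}
\label{lem:subcubes}
Partition $\{0,1\}^B$ into subcubes. Let $Q$ be the subcube containing $X$, and let
$J$ be its set of prescribed edges. If $k\ge1$ and
$g=\sum_{|A|=k}\hat g(A)\Psi_A$, then
\[
\EE\bigl[\EE(g\mid Q)^2\bigr]\le\sum_{|A|=k}\hat g(A)^2\,\PP(A\cap J\ne\emptyset)\;.
\]
\end{lemma}
\begin{proof}
Given $Q$, the edges outside $J$ are independent Bernoulli$(p)$, so the $\Psi_A$ with
$A\cap J=\emptyset$ are an orthonormal basis for the conditional law. Expand the
restriction of $g$ to $Q$ in this basis. Its constant term is $\EE(g\mid Q)$. If
$|A|=k$ and $A$ meets $J$, then $\Psi_A$ restricts to a multiple of
$\Psi_{A\setminus J}$, and $|A\setminus J|<k$. Consequently, each $\Psi_A$ with $|A|=k$
and $A\cap J=\emptyset$ still has coefficient $\hat g(A)$. By Bessel's inequality,
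\[
\EE(g^2\mid Q)\ge\EE(g\mid Q)^2+\sum_{|A|=k}\hat g(A)^2\,\indicator(A\cap J=\emptyset)\;.
\]
Now take expectations, and use $\EE(g^2)=\sum_{|A|=k}\hat g(A)^2$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:mean-variance}]
For part~(i), let $g:=\sum_{|A|=k}\hat f(A)\Psi_A$, and for $v\in V$ let
$g_v:=\EE(g\mid C_v)$. If $K$ is a connected subgraph containing $v$, then $C_v=K$
holds exactly when the edges of $K$ are open and all other edges with an endpoint in
$K$ are closed. These events therefore partition $\{0,1\}^B$ into subcubes, whose
prescribed edges are those with an endpoint in $C_v$. Writing $V(A)$ for the set of
endpoints of edges in $A$, lemma~\ref{lem:subcubes} and a union bound give
\[
\EE(g_v^2)\le\sum_{|A|=k}\hat f(A)^2\sum_{u\in V(A)}\PP(u\leftrightarrow v)\;.
\]
We have $|V(A)|\le2k$, and by transitivity $\sum_v\PP(u\leftrightarrow v)=\chi$ for
every $u$. Hence
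\begin{equation}
\label{eq:sum over v}
\sum_{v\in V}\EE(g_v^2)\le2k\chi\,\EE(g^2)\;.
\end{equation}
On the other hand, $f=\sum_v\indicator(v\leftrightarrow o)$, and the term indexed by
$v$ is a function of $C_v$. So the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:Cauchy-Schwarz}
\EE(g^2)=\EE(fg)=\sum_{v\in V}\EE\bigl[\indicator(v\leftrightarrow o)\,g_v\bigr]
\le\Bigl(\chi\sum_{v\in V}\EE(g_v^2)\Bigr)^{1/2}\;.
\end{equation}
Together, \eqref{eq:sum over v} and~\eqref{eq:Cauchy-Schwarz} yield
$\EE(g^2)\le2k\chi^2$. Dividing by $\var(f)$ proves part~(i).

For part~(ii), let $h$ be the indicator that all $\Delta$ edges at $o$ are closed, and
let $q:=\EE(h)=(1-p)^\Delta$. Since $fh=h$, we have $\cov(f,h)=(1-\chi)\,q$. Since
$\hat h(A)=0$ for $|A|>\Delta$, and $\EE(h^2)=q$, the Cauchy--Schwarz inequality gives
\[
(\chi-1)^2q^2=\Bigl(\sum_{1\le|A|\le\Delta}\hat f(A)\,\hat h(A)\Bigr)^2
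\le q\,\var(f)\,\PP(\sW\le\Delta)\;.
\]
Finally, $\chi\ge1+p$ implies $\chi-1\ge p\chi/2$, and part~(ii) follows.
\end{proof}

\begin{remark}
The revealment-predictability theorem of~\cite{EG} is not used above, but it too
follows quickly from lemma~\ref{lem:subcubes}. A randomised query algorithm defines a
random partition into subcubes, independent of $X$. Let $\sF$ be generated by this
partition and $Q$. For any non-constant $f$, which we may take to have mean zero, set
$\delta:=\max_e\PP(e\in J)$ and $\epsilon:=\EE[\var(f\mid\sF)]/\var(f)$. If $g$ is the
level-$k$ part of $f$, then averaging the lemma over the partition gives
$\EE[\EE(g\mid\sF)^2]\le k\delta\,\EE(g^2)$, so that
\[
\EE(g^2)=\EE\bigl[f\,\EE(g\mid\sF)\bigr]+\EE\bigl[(f-\EE(f\mid\sF))\,g\bigr]
\le\bigl(\sqrt{k\delta}+\sqrt\epsilon\bigr)\sqrt{\var(f)\,\EE(g^2)}\;.
\]
Hence $\PP(\sW=k)\le2k\delta+2\epsilon$.
\end{remark}

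\end{document}
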